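\documentclass[pra,aps,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\CL}{\mathcal{C}_{\rm LHS}}

\begin{document}

\title{Detecting Einstein-Podolsky-Rosen steering near visibility 1/2\\ with the Abner Shimony inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhou \emph{et al.} derived steering inequalities from the Abner Shimony (AS) Bell inequalities with $N\le10$ settings, detecting two-qubit Werner states down to a visibility $V\approx0.67$. We prove that, with other directions, these inequalities detect every $V>1/2+CN^{-10/7}$, where $C$ is an absolute constant. This improves the best earlier estimate for $N$ arbitrary projective measurements, $1/2+O(N^{-5/4})$, which follows from the optimal approximation of a ball by zonotopes. Conversely, no $N$ projective measurements reveal steering if $V^2\le\frac14+\frac23\left(\frac{2}{\pi N}\right)^{3/2}$. The optimal exponent therefore lies between $10/7$ and $3/2$. We also answer the question left open by Zhou \emph{et al.}: for every even $N\ge4$, the directions of maximal Bell violation are not optimal for steering.
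\end{abstract}

\maketitle

\section{Introduction}

Steering goes back to the argument of Einstein, Podolsky, and Rosen (EPR) \cite{EPR} and to Schr\"odinger's response \cite{Schrodinger}. In its modern form \cite{Wiseman}, Alice steers Bob if no local hidden state (LHS) model explains the states that her measurements prepare on his side. The usual benchmark is the Werner state \cite{Werner}
\begin{equation}\label{werner}
\rho_V=V|\psi\rangle\langle\psi|+(1-V)\frac{\mathbb I}{4},\qquad |\psi\rangle=\frac{|01\rangle-|10\rangle}{\sqrt2}.
\end{equation}
It is steerable exactly when $V>1/2$, both for projective \cite{Wiseman} and for general measurements \cite{POVM}.

An experiment has finitely many settings. Let $V_N^*$ be the visibility above which some $N$ projective measurements of Alice steer $\rho_V$. Upper bounds on $V_N^*$ for particular $N$ come from Platonic solids \cite{Saunders} and from numerical methods \cite{Evans,Bavaresco,Porto}, and the cases $N=4,6$ are treated in the recent Ref.~\cite{FourSix}. The number of settings must diverge as the steering boundary is approached \cite{Critical}. Our concern is how fast it diverges.

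To our knowledge, the best bounds on this rate come from convex geometry. A zonotope is a Minkowski sum of segments. By Lemma~\ref{dual} below, $V_N^*$ is the least ratio of circumradius to mean width for a zonotope with $N$ segments in $\mathbb R^3$. Jo\'os and L\'angi \cite[Sec.~4]{Joos} studied this ratio, which is a weighted form of the $\ell_1$-polarization problem \cite{Ambrus}. Their lower bound on $V_N^*-1/2$ has order $N^{-2}$. Their upper bound uses zonotopes close to a ball in the Hausdorff distance \cite{BL,Matousek}. After Siegel's removal of a logarithmic factor \cite{Siegel}, the known range is
\begin{equation}\label{old}
cN^{-2}\le V_N^*-\tfrac12\le CN^{-5/4}.
\end{equation}
Here and below, $c$ and $C$ are positive absolute constants. Hausdorff approximation cannot give more, because Bourgain, Lindenstrauss, and Milman proved that its error is at least of order $N^{-5/4}$ \cite{BLM}. Zonotope approximation has also been applied to a different steering cost, the number of hidden states \cite{Cost}.

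Zhou \emph{et al.} \cite{Zhou} obtained steering inequalities from Gisin's Abner Shimony (AS) Bell inequalities \cite{Gisin}. They gave Bob directions of maximal Bell violation and found thresholds between $0.67$ and $0.68$ for $N=4,6,8,10$. They left open whether such directions are the best ones for Werner states. We show that they are not, for any even $N\ge4$. Our main result concerns the threshold $V_N^{\rm AS}$ reached with the best directions:
\begin{equation}\label{new}
cN^{-3/2}\le V_N^*-\tfrac12\le V_N^{\rm AS}-\tfrac12\le CN^{-10/7}.
\end{equation}
Both exponents in Eq.~(\ref{old}) are improved. The exponent $5/4$ can be passed because an LHS bound is one-sided. The zonotope must not protrude from a ball, but it may have deep dents, provided that they are narrow.

Section~\ref{AS} recalls the AS inequalities and examines two choices of directions. Section~\ref{steer} compares the resulting steering inequalities and proves Eq.~(\ref{new}). Section~\ref{discuss} concludes, and the Appendix contains the construction behind the upper bound.

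\section{The AS inequalities}\label{AS}

Let $N=2n$. For outcomes $\pm1$, local hidden variable models satisfy \cite{Gisin}
\begin{equation}
I_N=\sum_{i,j=1}^N AS_N[i,j]\langle A_iB_j\rangle\le n(n+1),\qquad
AS_N[i,j]=\begin{cases}1,&i+j\le N+1,\\ 1-\min(i,j),&i+j=N+2,\\ 0,&i+j>N+2.\end{cases}
\end{equation}
Let $B_j=\vec\sigma\cdot b_j$ with unit vectors $b_j\in\mathbb R^3$. For $1\le k\le N$ put
\begin{equation}\label{rows}
S_k=b_1+\dots+b_k,\qquad m_k=\min(k,N-k),\qquad r_k=S_k-m_kb_{k+1},
\end{equation}
where $r_N=S_N$. Then $I_N=\sum_k\langle A_{N+1-k}\,\vec\sigma\cdot r_k\rangle$. In the state (\ref{werner}) one has $\langle\vec\sigma\cdot a\otimes\vec\sigma\cdot r\rangle=-Va\cdot r$. Alice therefore does best by measuring along $-r_k$, which gives
\begin{equation}
I_N=VQ(r),\qquad Q(r)=\sum_k|r_k|.
\end{equation}
The maximal quantum value is \cite{Gisin,Zhou}
\begin{equation}
Q_N=\tfrac13(N+1)\sqrt{N(N+2)}=\tfrac23(2n+1)\sqrt{n(n+1)}.
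\end{equation}
We call Bob's directions \emph{Bell-optimal} if $Q(r)=Q_N$. They are not unique, but all of them share the following property.

\begin{lemma}\label{bell}
For Bell-optimal directions, $|r_n+r_{n+1}+\dots+r_N|^2=n(n+1)^2(2n+1)/3$.
\end{lemma}

\begin{proof}
Since $S_{k+1}=S_k+b_{k+1}$, we have $|r_k|^2=(m_k+1)|S_k|^2-m_k|S_{k+1}|^2+m_k(m_k+1)$ for $k<N$. The following two sums therefore telescope:
\begin{equation}\label{tele}
\sum_{k=1}^{n-1}\frac{|r_k|^2}{k(k+1)}=n-\frac{|S_n|^2}{n},\qquad
\sum_{k=n}^{N}|r_k|^2=(n+1)|S_n|^2+\frac{n(n+1)(n+2)}3 .
\end{equation}
Let $q_k=\min\{1,k(k+1)/[n(n+1)]\}$. Then $\sum_kq_k=(4n+2)/3$, and Eq.~(\ref{tele}) gives $\sum_k|r_k|^2/q_k=n(n+1)(4n+2)/3$. By the Cauchy-Schwarz inequality $Q(r)\le Q_N$, and equality forces $|r_k|=q_k\sqrt{n(n+1)}$ for all $k$. The second identity in Eq.~(\ref{tele}) then gives $|S_n|^2=n(2n+1)/3$. Finally, $r_n+\dots+r_N=(n+1)S_n$, because each $b_j$ with $j>n$ has coefficient $(N-j+1)-m_{j-1}=0$ in this sum.
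\end{proof}

The second choice arranges Bob's directions in antipodal pairs.

\begin{lemma}\label{pairs}
For any unit vectors $c_1,\dots,c_n$ there are directions $b_1,\dots,b_N$ such that $Q(r)=n(n+1)$ and
\begin{equation}
\sum_{k=1}^N|u\cdot r_k|=2\sum_{\ell=1}^n\ell\,|u\cdot c_\ell|\qquad\text{for all }u\in\mathbb R^3 .
\end{equation}
\end{lemma}

\begin{proof}
Take $b_{2j}=-b_{2j-1}$, and set $m_0=0$, $r_0=0$. Then $r_{2j-2}=-m_{2j-2}b_{2j-1}$, $r_{2j-1}=(1+m_{2j-1})b_{2j-1}$, and $r_N=0$. So $b_{2j-1}$ carries the total weight $2\ell_j=1+m_{2j-2}+m_{2j-1}$. Here $\ell_j=2j-1$ if $2j-1\le n$, and $\ell_j=2(n-j+1)$ otherwise. The numbers $\ell_1,\dots,\ell_n$ are thus a permutation of $1,\dots,n$. Put $b_{2j-1}=c_{\ell_j}$.
\end{proof}

We combine this with a known partition theorem \cite{Partition}: if integers $W_1,\dots,W_M\ge n$ add up to $L=n(n+1)/2$, then $\{1,\dots,n\}$ can be partitioned into $M$ sets with sums $W_1,\dots,W_M$. Given unit vectors $v_1,\dots,v_M$, take $c_\ell=v_i$ for all $\ell$ in the $i$th set. Lemma~\ref{pairs} then provides directions with
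\begin{equation}\label{integer}
\frac1{Q(r)}\sum_k|u\cdot r_k|=\sum_{i=1}^M\frac{W_i}{L}\,|u\cdot v_i| .
\end{equation}

\section{Steering inequalities and comparison}\label{steer}

In an LHS model, Bob holds a state with Bloch vector $u$ and Alice announces signs $x_k$. Any vectors $r_1,\dots,r_N$, not all zero, thus define the steering inequality
\begin{equation}\label{ineq}
\sum_k\langle x_k\,\vec\sigma\cdot r_k\rangle\overset{\rm LHS}{\le}\CL(r)=\max_{x_k=\pm1}\Big|\sum_kx_kr_k\Big|=\max_{|u|=1}\sum_k|u\cdot r_k| .
\end{equation}
The Werner state can violate it exactly when $V$ exceeds
\begin{equation}
V(r)=\CL(r)/Q(r).
\end{equation}
For the vectors (\ref{rows}), Eq.~(\ref{ineq}) is the AS steering inequality of Ref.~\cite{Zhou}. We define $V_N^{\rm AS}$ as the minimum of its threshold over $b_1,\dots,b_N$.

Let $\nu$ be the uniform probability measure on the unit sphere. Since $\int|u\cdot r|\,d\nu(u)=|r|/2$, the zonotope $\sum_k[-r_k,r_k]$ has mean width $Q(r)$, and its circumradius is $\CL(r)$. The following duality is standard (see, e.g., Refs.~\cite{Bluhm,FourSix}).

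\begin{lemma}\label{dual}
$V_N^*$ is the minimum of $V(r)$ over all nonzero families of $N$ vectors. In particular, $V_N^*\le V_N^{\rm AS}$.
\end{lemma}

\begin{proof}
Above the minimum, some inequality (\ref{ineq}) is violated. Suppose that $V$ is at most the minimum, and let $a_1,\dots,a_N$ be Alice's directions. The convex hull of the points $(x_1u,\dots,x_Nu)$, with $x_k=\pm1$ and $|u|=1$, has support function $\CL(r)\ge VQ(r)\ge\sum_kr_k\cdot(-Va_k)$. Hence some distribution of $(x,u)$ has $\mathbb E[x_ku]=-Va_k$ for all $k$. After symmetrizing under $(x,u)\mapsto(-x,-u)$, it also has $\mathbb E x_k=0$ and $\mathbb Eu=0$. The hidden states $(\mathbb I+u\cdot\vec\sigma)/2$ with answers $x_k$ then reproduce Bob's conditional states $(\mathbb I\mp Va_k\cdot\vec\sigma)/4$.
\end{proof}

We first compare the two choices of directions from Sec.~\ref{AS}.

\begin{theorem}\label{notoptimal}
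All Bell-optimal directions satisfy
\begin{equation}\label{floor}
V(r)^2\ge\frac{3(N+2)}{8(N+1)}>\frac38 .
\end{equation}
For every even $N\ge4$, none of them attains $V_N^{\rm AS}$.
\end{theorem}

\begin{proof}
Take $x_k=1$ for $k\ge n$, and give the remaining $x_k$ the better of the two common signs. This shows that $\CL(r)\ge|r_n+\dots+r_N|$, so Lemma~\ref{bell} gives Eq.~(\ref{floor}). Better directions are as follows, with $e_1,e_2,e_3$ orthonormal.
\begin{itemize}
\item $N=4$: The directions $(e_1,-e_1,e_2,e_3)$ give $r=(2e_1,-2e_2,e_2-e_3,e_2+e_3)$. Then $\CL=2\sqrt5$ and $Q=4+2\sqrt2$, so $V(r)^2=5/(6+4\sqrt2)<9/20$.
\item $N=6$: Lemma~\ref{pairs} with $c=(e_1,e_2,e_3)$ gives $V(r)^2=(1+4+9)/36<3/7$.
\item $N=8$: Lemma~\ref{pairs} with $c=(e_1,e_1,e_2,e_3)$ gives $V(r)^2=(9+9+16)/100<3/8$.
\item $N\ge10$: Here $L\ge3n\ge15$. Split $L$ into three integers that differ by at most one, and use Eq.~(\ref{integer}) with $v_i=e_i$. This gives $V(r)^2\le1/3+2/(3L^2)<3/8$.\qedhere
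\end{itemize}
\end{proof}

Table~\ref{table} compares these cases with Ref.~\cite{Zhou}. By Eq.~(\ref{floor}), Bell-optimal directions never detect a visibility below $0.612$, however large $N$ is. With free directions the situation is different.

\begin{table}[h]
\caption{\label{table}Threshold visibilities, rounded to three decimals. The last three rows evaluate closed formulas from the text.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & $N=4$ & $N=6$ & $N=8$ & $N=10$\\ \hline
Values reported in Ref.~\cite{Zhou} & 0.678 & 0.676 & 0.673 & 0.678\\
Lower bound (\ref{floor}) for Bell-optimal directions & 0.671 & 0.655 & 0.645 & 0.640\\
Directions in the proof of Theorem~\ref{notoptimal} & 0.655 & 0.624 & 0.583 & 0.577\\
Lower bound (\ref{lower}) for any $N$ projective measurements & 0.541 & 0.523 & 0.515 & 0.511
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{theorem}\label{upper}
There is an absolute constant $C$ such that $V_N^{\rm AS}\le\frac12+CN^{-10/7}$ for every even $N$.
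\end{theorem}

The main ingredient is the following statement, which is proved in the Appendix.

\begin{proposition}\label{design}
For every sufficiently large $n$ there are unit vectors $v_1,\dots,v_M$ and weights $w_i\ge2/n$, with $\sum_iw_i=1$, such that
\begin{equation}
\max_{|u|=1}\sum_{i=1}^Mw_i|u\cdot v_i|\le\tfrac12+O(n^{-10/7}).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{upper}]
We may assume that $n$ is large. Take $v_i$ and $w_i$ from Proposition~\ref{design}, and note that $M\le n/2$. Cut the sphere into $\lceil\sqrt M\rceil$ latitude bands of equal angular width. Number the $v_i$ band by band, in order of longitude within each band. Then $\sum_{i<M}|v_i-v_{i+1}|=O(\sqrt M)$.

Let $t_i=\lfloor L(w_1+\dots+w_i)\rfloor$, $t_0=0$, and $W_i=t_i-t_{i-1}$. These integers add up to $L$, and $W_i\ge Lw_i-1\ge n$. The errors $\epsilon_i=t_i-L(w_1+\dots+w_i)$ satisfy $|\epsilon_i|<1$ and $\epsilon_0=\epsilon_M=0$. For every unit vector $u$, summation by parts gives
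\begin{equation}
\Big|\sum_i(W_i-Lw_i)|u\cdot v_i|\Big|=\Big|\sum_{i<M}\epsilon_i\big(|u\cdot v_i|-|u\cdot v_{i+1}|\big)\Big|=O(\sqrt n).
\end{equation}
The directions of Eq.~(\ref{integer}) therefore have $V(r)\le\frac12+O(n^{-10/7})+O(n^{-3/2})$.
\end{proof}

Finally, we compare the AS inequalities with all other tests that use $N$ projective measurements.

\begin{theorem}\label{lowerthm}
For every $N\ge1$,
\begin{equation}\label{lower}
(V_N^*)^2\ge\frac14+\frac23\Big(\frac2{\pi N}\Big)^{3/2}.
\end{equation}
\end{theorem}

The proof uses Grothendieck's sign identity to bound $\CL^2$ by an energy. The power series estimate of that energy is of the kind used by Bilyk and Brauchart for the spherical cap discrepancy \cite{Bilyk}.

\begin{proof}
Write $r_i=w_iv_i$ with $|v_i|=1$ and $w_i\ge0$, normalized by $\sum_iw_i=1$. Put $t_{ij}=v_i\cdot v_j$. Choose the signs $x_i=\operatorname{sgn}(u\cdot v_i)$ with $u$ distributed according to $\nu$. They differ with probability $\arccos(t_{ij})/\pi$, so $\mathbb E[x_ix_j]=\frac2\pi\arcsin t_{ij}$. Hence
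\begin{equation}
V(r)^2\ge\mathbb E\Big|\sum_ix_ir_i\Big|^2=\frac2\pi\sum_{i,j}w_iw_j\,t_{ij}\arcsin t_{ij}=\sum_{l\ge1}\alpha_lF_l,\qquad F_l=\sum_{i,j}w_iw_jt_{ij}^{2l}.
\end{equation}
By the Wallis bound $4^{-j}\binom{2j}{j}\ge[\pi(j+\frac12)]^{-1/2}$, the Taylor coefficients satisfy
\begin{equation}
\alpha_l=\frac{2}{\pi\,4^{l-1}(2l-1)}\binom{2l-2}{l-1}\ge\big[\pi(l-\tfrac12)\big]^{-3/2}.
\end{equation}
The diagonal terms give $F_l\ge\sum_iw_i^2\ge1/N$. We also have Sidelnikov's inequality \cite{Sidelnikov},
\begin{equation}
F_l-\frac1{2l+1}=\Big\|\sum_iw_iv_i^{\otimes2l}-\int u^{\otimes2l}d\nu(u)\Big\|^2\ge0 .
\end{equation}
Moreover, $\sum_l\alpha_l/(2l+1)=\frac2\pi\int_0^1t\arcsin t\,dt=\frac14$. Writing $(\cdot)_+$ for the positive part, we obtain
\begin{equation}
V(r)^2-\frac14\ge\sum_{l\ge1}\alpha_l\Big(\frac1N-\frac1{2l+1}\Big)_+
\ge\int_{1/2}^\infty(\pi t)^{-3/2}\Big(\frac1N-\frac1{2t}\Big)_+dt=\frac23\Big(\frac2{\pi N}\Big)^{3/2}.
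\end{equation}
The second inequality holds because the $l$th term dominates the integrand on $[l-\frac12,l+\frac12]$. Lemma~\ref{dual} completes the proof.
\end{proof}

Theorems~\ref{upper} and \ref{lowerthm}, with Lemma~\ref{dual}, give Eq.~(\ref{new}). Since $V_N^*$ is nonincreasing, its upper bound holds for odd $N$ as well.

\section{Conclusions and discussion}\label{discuss}

We have shown that $O(\varepsilon^{-7/10})$ projective measurements suffice to steer the Werner state of visibility $1/2+\varepsilon$, and that $\Omega(\varepsilon^{-2/3})$ are necessary. The bounds implied by Eq.~(\ref{old}) were $O(\varepsilon^{-4/5})$ and $\Omega(\varepsilon^{-1/2})$. The AS steering inequalities achieve the new upper bound, whereas with Bell-optimal directions they never pass $\sqrt{3/8}$. Equation~(\ref{new}) also improves both exponents in the three-dimensional circumradius and mean width problem of Ref.~\cite{Joos}.

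The upper bound extends to other states. For a two-qubit state with correlation matrix $G$, Alice can reach the value $\sum_k|Gr_k|$. A common rotation of Bob's directions leaves $\CL$ unchanged, and the average of this value over rotations is $Q(r)\int|Gu|\,d\nu(u)$. Thus every state with $\int|Gu|\,d\nu\ge1/2+\varepsilon$ violates an AS steering inequality with $O(\varepsilon^{-7/10})$ settings. For Bell-diagonal states, $\int|Gu|\,d\nu>1/2$ is the exact criterion for projective steering \cite{Tstates}.

Several questions remain. We have not determined the true exponent between $10/7$ and $3/2$. The constant in Theorem~\ref{upper} is not optimized, and we claim no advantage over numerically optimized measurements at small $N$. Theorem~\ref{lowerthm} covers all two-outcome qubit measurements, since they are post-processings of projective ones, but it does not cover measurements with more outcomes.

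\appendix*
\section{Proof of Proposition~\ref{design}}

We first describe the idea. The directions come from a slightly bent square lattice of spacing $1/K$, projected centrally onto the sphere. If the bending is $\delta$, the error made in approximating $\int|u\cdot x|\,d\nu(x)$ is concentrated on belts of width $\delta$ around certain great circles. There it has size $K^{-5/2}\delta^{-1/2}$. Now contract the weight in a cap of radius $\delta$ around the pole of such a belt. This lowers the integral by about $\delta^3$ on the belt, raises it nowhere, and costs only about $\delta^4$ in total weight. The two effects balance at $\delta\sim K^{-5/7}$, which leaves a loss $K^{-20/7}$ with about $K^2$ directions. The analytic tools are Poisson summation and van der Corput's lemma, as in classical lattice point counting.

\subsection{Notation}

We write $X\lesssim Y$ if $X\le CY$. Let $0<\delta\le1/40$ and $\Lambda\ge1$, and put
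\begin{equation}
K=\Lambda\delta^{-7/5},\qquad s=\delta^{6/5},\qquad h(d)=\delta^3\big(1+|d|/\delta\big)^{-6/5}.
\end{equation}
Thus $Ks=\Lambda\delta^{-1/5}\ge1$. No implied constant depends on $\delta$. None depends on $\Lambda$ until $\Lambda$ is fixed, after Eq.~(\ref{error}). We shall use
\begin{equation}\label{hfacts}
h(d)\gtrsim\delta^{21/5}\ \ (0\le d\le1),\qquad h(d)\gtrsim\frac{\delta^{21/5}}d\ \ (\delta\le d\le1),\qquad\int h(u\cdot p)\,d\nu(u)\le5\delta^4\ \ (|p|=1).
\end{equation}

Let $\omega=(1,\sqrt2)/\sqrt3$. For $k\in\mathbb Z^2\setminus\{0\}$ put $\gamma_k=|k|^{-2}|k\cdot\omega|^{-1/2}$. Then
\begin{equation}\label{gamma}
\gamma_k\ge|k|^{-5/2},\qquad\sum_{k\ne0}\gamma_k<\infty .
\end{equation}
To see the convergence, note that $|k_1^2-2k_2^2|\ge1$ gives $|k\cdot\omega|\ge1/(3|k|)$. The $O(R^2)$ numbers $k\cdot\omega$ with $|k|<2R$, including $0$, are therefore $1/(12R)$-separated. So the shell $R\le|k|<2R$ contributes $\lesssim R^{-2}\sum_{1\le m\lesssim R^2}(R/m)^{1/2}\lesssim R^{-1/2}$, which is summable over $R=1,2,4,\dots$.

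For $j=1,2,3$, identify $\mathbb R^2$ with the coordinate plane $e_j^\perp$, and let $P_j(y)=e_j+y$. In \emph{chart} $j$, a point $y$ of the disk $B=\{|y|<2\}$ represents the directions $\pm P_j(y)/|P_j(y)|$. In this way even functions on the sphere become functions on $B$. Let $p_{jk}$ be a unit vector in $e_j^\perp$ orthogonal to $k$.

For an even function $g$ define $\mathcal Tg(u)=\int g(x)|u\cdot x|\,d\nu(x)$, so that $\mathcal T1=1/2$. Central projection onto the tangent plane at any unit vector $p$ gives
\begin{equation}\label{gnomonic}
\mathcal Tg(u)=\frac1{2\pi}\int_{p^\perp}g\Big(\frac{p+y}{|p+y|}\Big)\frac{|u\cdot(p+y)|}{(1+|y|^2)^2}\,dy .
\end{equation}

For a smooth function $a$ on $B$ let
\begin{equation}
\|a\|=\max_{|\alpha|\le21}s^{|\alpha|}\Big(\sup_B|\partial^\alpha a|+\sup_{\rm chords}\operatorname{Var}\partial^\alpha a\Big),
\end{equation}
where $\operatorname{Var}$ is the total variation along a chord of $B$. The Leibniz rule gives $\|ab\|\lesssim\|a\|\|b\|$. A change of orthonormal coordinates changes this norm by at most an absolute factor.

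The lattice is bent by the map
\begin{equation}
\Phi(y)=y+\delta|y|^2\omega .
\end{equation}
On $B$ its derivative differs from the identity by at most $4\delta\le1/10$ in operator norm. It is thus a bi-Lipschitz diffeomorphism onto its image, with Jacobian $J(y)=1+2\delta\,\omega\cdot y\in[0.9,1.1]$.

\subsection{The error of one Fourier mode}

\begin{lemma}\label{mode}
Let $a$ be smooth and compactly supported in $B$, with $\|a\|\lesssim1$. For every $j$, every $k\in\mathbb Z^2\setminus\{0\}$, and every unit vector $u$,
\begin{equation}\label{modebound}
\Big|\int a(y)\,|u\cdot P_j(y)|\,e^{2\pi iKk\cdot\Phi(y)}dy\Big|\lesssim\Lambda^{-5/2}\gamma_k\,h(u\cdot p_{jk}).
\end{equation}
\end{lemma}

\begin{proof}
Choose orthonormal coordinates $(t,z)$ in the plane such that $u\cdot P_j(y)=u_j+\lambda z$ with $0\le\lambda\le1$. Let $k=(k_t,k_z)$ in these coordinates, and put $\beta=\delta\,k\cdot\omega$ and $d=|u\cdot p_{jk}|$. Then
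\begin{equation}
k\cdot\Phi(y)=(k_tt+\beta t^2)+(k_zz+\beta z^2),\qquad|\beta|\le\delta|k|,\qquad d=\lambda|k_t|/|k|\le|k_t|/|k| .
\end{equation}
One of the variables $\xi\in\{t,z\}$ has $|k_\xi|\ge|k|/\sqrt2$, and hence $|k_\xi+2\beta\xi|\ge|k|/2$ on $B$. We integrate by parts $21$ times in this variable. Each step introduces the factor $[2\pi iK(k_\xi+2\beta\xi)]^{-1}$, which is $O(1/(K|k|))$ together with its derivatives. Apart from boundary terms, the result is
\begin{equation}\label{remainder}
\lesssim(Ks|k|)^{-21}=\Lambda^{-21}\delta^{21/5}|k|^{-21}.
\end{equation}
By Eqs.~(\ref{hfacts}) and (\ref{gamma}), this is within the bound (\ref{modebound}).

Boundary terms occur only if $\xi=z$, $\lambda>0$, and the line $z=z_0:=-u_j/\lambda$ meets $B$. In that case we integrate on the two sides of the line separately. The function $a\,|u_j+\lambda z|$ is continuous across it, and its $l$th derivative in $z$ jumps by $2l\lambda\,\partial_z^{l-1}a(t,z_0)$. The boundary terms therefore add up to
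\begin{equation}
\int A(t)\,e^{2\pi iK(k_tt+\beta t^2)}dt,\qquad A(t)=\sum_{l=0}^{19}\mu_l\,\partial_z^la(t,z_0),\qquad|\mu_l|\lesssim(K|k|)^{-l-2},
\end{equation}
where the $\mu_l$ do not depend on $t$. Since $Ks\ge1$, the supremum and the total variation of $A$ are $\lesssim(K|k|)^{-2}$.

We use van der Corput's lemma \cite{Stein}. It states that the integral of $e^{i\phi}$ over any interval is $O(\tau^{-1/2})$ if $|\phi''|\ge\tau$, and is $O(\tau^{-1})$ if $\phi'$ is monotone and $|\phi'|\ge\tau$. An amplitude multiplies these bounds by its supremum plus its total variation. The first estimate bounds the boundary terms by a constant times
\begin{equation}
(K|k|)^{-2}(K|\beta|)^{-1/2}=K^{-5/2}\delta^{-1/2}\gamma_k=\Lambda^{-5/2}\delta^3\gamma_k ,
\end{equation}
which suffices for $d\le8\delta$. If $d>8\delta$, then $|k_t+2\beta t|\ge d|k|-4\delta|k|\ge d|k|/2$ on $B$. The second estimate then gives a constant times
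\begin{equation}
(K|k|)^{-3}/d=\Lambda^{-3}|k|^{-3}\delta^{21/5}/d ,
\end{equation}
which suffices by Eqs.~(\ref{hfacts}) and (\ref{gamma}).
\end{proof}

\subsection{A density that compensates the error}

Define
\begin{equation}
H(u)=\sum_{j=1}^3\sum_{k\ne0}\gamma_k\,h(u\cdot p_{jk}).
\end{equation}
Equations (\ref{hfacts}) and (\ref{gamma}) give $\int H\,d\nu\lesssim\delta^4$.

\begin{lemma}\label{density}
There is a smooth even function $\eta$ on the sphere, independent of $\Lambda$, with $1/2\le\eta\le3/2$ and $\|\eta\|\lesssim1$ in every chart, such that
\begin{equation}\label{eta}
\mathcal T\eta(u)\le\tfrac12-c_0H(u)+O(\delta^4)\quad(|u|=1),\qquad\int\mathcal T\eta\,d\nu\ge\tfrac12-O(\delta^4).
\end{equation}
Here $c_0>0$ is an absolute constant.
\end{lemma}

\begin{proof}
Fix a smooth radial probability density $\varphi$ on $\mathbb R^2$ that is positive exactly on the open unit disk. For a unit vector $p$ and $\delta\le D\le1$, define
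\begin{equation}
\zeta_{p,D}\Big(\pm\frac{p+y}{|p+y|}\Big)=(1+|y|^2)^2\big[4\varphi(2y/D)-\varphi(y/D)\big],\qquad y\in p^\perp,
\end{equation}
and set $\zeta_{p,D}=0$ on the great circle orthogonal to $p$. This function is supported within angle $D$ of $\pm p$, and its derivatives of order $m\le22$ are $O(D^{-m})$. In any chart, a chord meets its support in a set of length $O(D)$. Since $D\ge s$, it follows that $\|\zeta_{p,D}\|\lesssim1$.

Let $d=|u\cdot p|$. We apply Eq.~(\ref{gnomonic}), rescale $y$, and average over $y\mapsto-y$, using $(|d+t|+|d-t|)/2=\max(d,|t|)$. This gives
\begin{equation}
\mathcal T\zeta_{p,D}(u)=\frac{D^2}{2\pi}\int_{p^\perp}\varphi(y)\Big[\max\big(d,\tfrac D2|u\cdot y|\big)-\max\big(d,D|u\cdot y|\big)\Big]dy .
\end{equation}
The right side lies in $[-D^3,0]$ and vanishes for $d\ge D$. If $d\le D/4$, the set $\{y:|u\cdot y|\ge1/2\}$ has $\varphi$-measure at least $c$, and on it the bracket is at most $-D/4$. Thus
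\begin{equation}\label{belt}
\mathcal T\zeta_{p,D}\le0,\qquad\mathcal T\zeta_{p,D}(u)\le-cD^3\ \text{ if }d\le D/4,\qquad\int\mathcal T\zeta_{p,D}\,d\nu\ge-D^4 .
\end{equation}

Now let $\zeta_p=\sum_D(\delta/D)^{21/5}\zeta_{p,D}$, where $D$ runs over the numbers $\delta,2\delta,4\delta,\dots$ that are at most $1$. Then $|\zeta_p|\lesssim1$, $\|\zeta_p\|\lesssim1$ in every chart, and
\begin{equation}
\int\mathcal T\zeta_p\,d\nu\ge-\delta^4\sum_D(\delta/D)^{1/5}\ge-C\delta^4 .
\end{equation}
If $d\le1/8$, one of the scales satisfies $\max(\delta,4d)\le D\le2\max(\delta,4d)$. By Eq.~(\ref{belt}), this scale alone gives $\mathcal T\zeta_p(u)\le-c\,\delta^3(\delta/D)^{6/5}\le-c'h(d)$, with $c'>0$ absolute. If $d>1/8$, then $h(d)\lesssim\delta^{21/5}\le\delta^4$. In both cases
\begin{equation}
\mathcal T\zeta_p(u)\le-c'h(u\cdot p)+O(\delta^4).
\end{equation}
Finally, put $\eta=1+\kappa\sum_{j}\sum_{k\neq0}\gamma_k\zeta_{p_{jk}}$. By Eq.~(\ref{gamma}) the series converges with all its derivatives, and a small absolute $\kappa>0$ ensures $|\eta-1|\le1/2$. Summing the preceding bounds proves the lemma with $c_0=\kappa c'$.
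\end{proof}

\subsection{Sampling on the bent lattice}

Fix a smooth function $\theta:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,-1]$ and $1$ on $[0,\infty)$. On the sphere put
\begin{equation}
g_j(x)=\prod_{i\ne j}\theta\Big(\frac{x_j^2-x_i^2}s\Big),\qquad\chi_j=g_j\prod_{i<j}(1-g_i).
\end{equation}
At every point some $g_j$ equals $1$, so $\chi_1+\chi_2+\chi_3=1$. If $\chi_j(x)>0$, then $x_i^2<x_j^2+s$ for both $i\ne j$. Since $s\le1/40$, such an $x$ lies in chart $j$ with $|y|^2\le3$.

Along a chord, $x_j^2-x_i^2$ is a ratio of two quadratic polynomials, so it has at most three intervals of monotonicity. Each function $\theta^{(m)}((x_j^2-x_i^2)/s)$ with $m\le21$ thus has variation $O(1)$ on chords. The chain rule gives $\|\chi_j\|\lesssim1$. Lemma~\ref{mode} therefore applies in chart $j$ to
\begin{equation}
a_j(y)=\frac{\chi_j(y)\,\eta(y)}{2\pi(1+|y|^2)^2}\ge0 .
\end{equation}

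Call $y\in B$ a \emph{node} if $K\Phi(y)\in\mathbb Z^2$. For each $j$ and each node $y$ with $\chi_j(y)>0$, take the vector
\begin{equation}
r_{j,y}=\frac{a_j(y)}{K^2J(y)}\,P_j(y),\qquad\text{and let}\qquad f(u)=\sum_{j,y}|u\cdot r_{j,y}| .
\end{equation}
Apply Poisson summation on the lattice $K^{-1}\mathbb Z^2$ to the function $(a_j|u\cdot P_j|/J)\circ\Phi^{-1}$, extended by zero. This is legitimate because the function is continuous with compact support and, by Lemma~\ref{mode}, the Fourier series of its periodization converges absolutely. We find
\begin{equation}
f(u)=\sum_{j=1}^3\sum_{k\in\mathbb Z^2}\int a_j(y)\,|u\cdot P_j(y)|\,e^{2\pi iKk\cdot\Phi(y)}dy .
\end{equation}
By Eq.~(\ref{gnomonic}), the terms with $k=0$ add up to $\mathcal T\eta(u)$. Lemma~\ref{mode} bounds the others, so
\begin{equation}\label{error}
|f(u)-\mathcal T\eta(u)|\le C_0\Lambda^{-5/2}H(u)
\end{equation}
with an absolute constant $C_0$. We now fix $\Lambda\ge1$ such that $C_0\Lambda^{-5/2}\le c_0$. Equations (\ref{eta}) and (\ref{error}), together with $\int H\,d\nu\lesssim\delta^4$, give
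\begin{equation}\label{almost}
\max_{|u|=1}f(u)\le\tfrac12+O(\delta^4),\qquad\sum_{j,y}|r_{j,y}|=2\int f\,d\nu\ge1-O(\delta^4).
\end{equation}

\subsection{Removing the small weights}

It remains to bound the weights from below. Call $r_{j,y}$ \emph{heavy} if $\chi_j(y)\ge1/4$, and \emph{light} otherwise. All these vectors have length $\lesssim K^{-2}$, and the heavy ones have length $\gtrsim K^{-2}$.

Let $x$ be the direction of a light vector $r_{j,y}$. Some $i\ne j$ has $\chi_i(x)\ge1/3$. Both $\chi_i(x)$ and $\chi_j(x)$ are positive, so $|x_i^2-x_j^2|<s$. Hence one coordinate of $y$ is within $4s$ of $\pm1$. The nodes are $1/(2K)$-separated and $Ks\ge1$, so there are $O(K^2s)$ light vectors.

In chart $i$, the direction $x$ is represented by a point $y'$ with $|y'|^2\le3$. For small $\delta$ there is a node within $O(1/K)$ of $y'$. At this node $\chi_i\ge1/3-O(1/(Ks))\ge1/4$, since $Ks\to\infty$ as $\delta\to0$. After a possible change of sign, every light vector therefore makes an angle $O(1/K)$ with some heavy vector. Assign it to one such heavy vector.

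Replace each heavy vector by its sum with the light vectors assigned to it. By the triangle inequality, $f$ does not increase anywhere. Projecting each sum onto its heavy vector shows that the sum is at least as long as that vector. The same projection shows that each light vector loses at most a fraction $O(K^{-2})$ of its length. The total length thus decreases by
\begin{equation}
\lesssim K^2s\cdot K^{-2}\cdot K^{-2}=sK^{-2}\le\delta^4 .
\end{equation}
So the new family still satisfies Eq.~(\ref{almost}), and all its vectors have length $\gtrsim K^{-2}$.

For small $\delta$ the total length is at most $2\max f\le2$. Divide by it, and write the resulting vectors as $w_iv_i$ with $|v_i|=1$. Then $\sum_iw_i=1$, $w_i\ge c_*\delta^{14/5}$ for an absolute $c_*>0$, and $\sum_iw_i|u\cdot v_i|\le\frac12+O(\delta^4)$ for every unit vector $u$. For large $n$, choose $\delta$ such that $c_*\delta^{14/5}=2/n$. Then $\delta^4=O(n^{-10/7})$, which proves Proposition~\ref{design}.\hfill$\square$

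\begin{thebibliography}{99}
\bibitem{EPR} A. Einstein, B. Podolsky, and N. Rosen, Phys. Rev. \textbf{47}, 777 (1935).
\bibitem{Schrodinger} E. Schr\"odinger, Proc. Cambridge Philos. Soc. \textbf{31}, 555 (1935).
\bibitem{Wiseman} H. M. Wiseman, S. J. Jones, and A. C. Doherty, Phys. Rev. Lett. \textbf{98}, 140402 (2007).
\bibitem{Werner} R. F. Werner, Phys. Rev. A \textbf{40}, 4277 (1989).
\bibitem{POVM} Y. Zhang and E. Chitambar, Phys. Rev. Lett. \textbf{132}, 250201 (2024); M. J. Renner, Phys. Rev. Lett. \textbf{132}, 250202 (2024).
\bibitem{Saunders} D. J. Saunders, S. J. Jones, H. M. Wiseman, and G. J. Pryde, Nat. Phys. \textbf{6}, 845 (2010).
\bibitem{Evans} D. A. Evans and H. M. Wiseman, \emph{Optimal measurements for tests of EPR-steering with no detection loophole using two-qubit Werner states}, arXiv:1404.5707.
\bibitem{Bavaresco} J. Bavaresco, M. T. Quintino, L. Guerini, T. O. Maciel, D. Cavalcanti, and M. Terra Cunha, \emph{Most incompatible measurements for robust steering tests}, arXiv:1704.02994.
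\bibitem{Porto} L. E. A. Porto, S. Designolle, S. Pokutta, and M. T. Quintino, \emph{Measurement incompatibility and quantum steering via linear programming}, arXiv:2506.03045.
\bibitem{FourSix} \emph{Most incompatible dichotomic qubit measurements: four and six settings via the cut polytope and the elliptope}, arXiv:2612.36545.
\bibitem{Critical} Y.-X. Zhang and J.-L. Chen, \emph{Critical properties of EPR steering}, arXiv:2611.09321.
\bibitem{Joos} A. Jo\'os and Z. L\'angi, \emph{Isoperimetric problems for zonotopes}, arXiv:2206.03204.
\bibitem{Ambrus} G. Ambrus and S. Nietert, Pacific J. Math. \textbf{303}, 385 (2019).
\bibitem{BL} J. Bourgain and J. Lindenstrauss, Israel J. Math. \textbf{64}, 25 (1988).
\bibitem{Matousek} J. Matou\v{s}ek, Acta Math. \textbf{177}, 55 (1996).
\bibitem{Siegel} J. W. Siegel, \emph{Optimal approximation of zonoids and uniform approximation by shallow neural networks}, arXiv:2307.15285.
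\bibitem{BLM} J. Bourgain, J. Lindenstrauss, and V. Milman, Acta Math. \textbf{162}, 73 (1989).
\bibitem{Cost} Y. Zhang, J. Zhang, and E. Chitambar, \emph{Cost of simulating entanglement in steering scenario}, arXiv:2302.09060.
\bibitem{Zhou} J. Zhou, H.-X. Meng, S.-H. Jiang, Z.-P. Xu, C. Ren, H.-Y. Su, and J.-L. Chen, \emph{Deriving Einstein-Podolsky-Rosen steering inequalities from the few-body Abner Shimony inequalities}, arXiv:1808.04667.
\bibitem{Gisin} N. Gisin, \emph{Bell inequalities: many questions, a few answers}, arXiv:quant-ph/0702021.
\bibitem{Partition} K. Ma, H. Zhou, and J. Zhou, Combinatorica \textbf{14}, 307 (1994); F.-L. Chen, H.-L. Fu, Y. Wang, and J. Zhou, Taiwanese J. Math. \textbf{9}, 629 (2005).
\bibitem{Bluhm} A. Bluhm and I. Nechita, J. Math. Phys. \textbf{63}, 062201 (2022).
\bibitem{Bilyk} D. Bilyk and J. S. Brauchart, \emph{On the lower bounds for the spherical cap discrepancy}, preprint (2025).
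\bibitem{Sidelnikov} V. M. Sidelnikov, Math. USSR Sb. \textbf{24}, 147 (1974).
\bibitem{Tstates} S. Jevtic, M. J. W. Hall, M. R. Anderson, M. Zwierz, and H. M. Wiseman, J. Opt. Soc. Am. B \textbf{32}, A40 (2015); H. C. Nguyen and T. Vu, EPL \textbf{115}, 10003 (2016).
\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis} (Princeton University Press, Princeton, 1993), Chap.~VIII, Sec.~1.2.
\end{thebibliography}

\end{document}
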